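\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The flag vector pair $(f_0,f_{03})$ without enumeration]
{Characterizing the flag vector pair $(f_0,f_{03})$\\ for $4$-polytopes without enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Sj\"oberg and Ziegler determined in 2018 which pairs $(f_0,f_{03})$ occur as the numbers of
vertices and of vertex-facet incidences of a $4$-polytope. Their proof uses the enumeration of
all $4$-polytopes with up to eight vertices, both to exclude pairs and to supply examples.

We give a short proof that needs no enumeration. A count of missing edges, combined with Kalai's
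lower bound inequality and duality, excludes every impossible pair except one, for which there is a
brief direct argument. All possible pairs are then obtained from six small polytopes by duality and
a single cutting operation.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a $4$-dimensional convex polytope. We write $f_i$ for the number of its $i$-faces, and
$f_{ij}$ for the number of pairs formed by an $i$-face and a $j$-face that contains it.
Thus $f_{03}$ counts the incidences between vertices and facets.
A pair of integers is \emph{polytopal} if it equals $(f_0,f_{03})$ for some $4$-polytope.

In dimension $3$ the possible face numbers have been known since Steinitz~\cite{Steinitz}.
In dimension $4$ there is no such description, but the possible pairs $(f_i,f_j)$ were found by
Gr\"unbaum~\cite[Sect.~10.4]{Grunbaum}, Barnette and Reay~\cite{BarnetteReay}, and
Barnette~\cite{Barnette}. Bayer~\cite{Bayer} gave linear and quadratic inequalities for the flag
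numbers, and H\"oppner and Ziegler~\cite{HZ} tested how sharp these are for small polytopes.
Sj\"oberg and Ziegler~\cite[Thm.~2.5]{SZ} then characterized the pairs $(f_0,f_{03})$; we restate
their result as Theorem~\ref{thm:main}. Partial results for other pairs of flag numbers are due to
Kim and Park~\cite{KimPark}.

The proof in \cite{SZ} is the only one we know of. It excludes seven infinite families of pairs by
a case analysis of facets. It excludes eighteen further pairs with the help of the
Altshuler--Steinberg enumeration~\cite{AS84,AS85}, which comprises $1294$ types with eight
vertices. Its existence part starts from a table of examples, $27$ of which are facet lists taken
from that enumeration, and it applies several different constructions.

This paper proves the same theorem without the enumeration. The necessity part rests on a formula
\[
  2f_0(f_0-3)-f_{03}=4D+3E\qquad\text{with}\qquad 0\le E\le 2D .
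\]
It gives the upper bound and the seven infinite families at once: they correspond to the gaps of
the semigroup generated by $4$, $7$ and $10$. Together with Kalai's inequality and duality, it
also reduces the eighteen further pairs to the case $f_0=f_3=8$, $f_{03}=40$. The existence part is
an induction that uses one operation, Lemma~\ref{lem:cut}. Apart from basic facts such as Euler's
relation and duality, Kalai's inequality is the only result that we quote; it is used in \cite{SZ}
as well. We do not treat the separate results of \cite{SZ} on the pairs $(f_0,f_{d-1})$ in higher
dimensions.

Several ingredients are taken from earlier work. The inequality $E\le 2D$, when written in flag
numbers, is the sum of two quadratic inequalities of Bayer~\cite[Thm.~2]{Bayer}. We prove it directly,
along with the equality case that we need. Counting non-edges, and passing to the dual by way of
Kalai's inequality, are both ideas from \cite{SZ}. Our cutting operation is a form of Barnette's facet
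splitting~\cite{Barnette}, dual to Gr\"unbaum's placement of a new vertex near an
edge~\cite[Sect.~10.4]{Grunbaum}. Cuts through vertices are applied in \cite{Barnette,SZ} to duals of cyclic
polytopes. The simplification comes from applying them to other polytopes too.

\section{The flag vector pair $(f_0,f_{03})$ for $4$-polytopes}

\subsection{The characterization}

The \emph{type} of a $4$-polytope is the triple $(n,m,I)=(f_0,f_3,f_{03})$. The dual polytope
has type $(m,n,I)$. The \emph{deficit} of a pair $(n,I)$ is the number $2n(n-3)-I$.

\begin{theorem}[Sj\"oberg \& Ziegler]\label{thm:main}
A pair of integers $(n,I)$ is polytopal if and only if
\begin{enumerate}
\item[(i)] $20\le 4n\le I\le 2n(n-3)$,
\item[(ii)] its deficit is not one of $1,2,3,5,6,9,13$, and
\item[(iii)] it is none of the following \emph{exceptional pairs}:
\begin{gather*}
(6,24),\ (6,25),\ (6,28),\ (7,28),\ (7,30),\ (7,31),\ (7,33),\ (7,34),\ (7,37),\ (7,40),\\
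(8,33),\ (8,34),\ (8,37),\ (8,40),\ (9,37),\ (9,40),\ (10,40),\ (10,43).
\end{gather*}
\end{enumerate}
\end{theorem}

We call $(n,I)$ \emph{admissible} if it satisfies (i)--(iii).
Section~\ref{sec:necessity} shows that polytopal pairs are admissible, and
Sections~\ref{sec:cut}--\ref{sec:construction} prove the converse.

\subsection{Bounds and exceptional pairs}\label{sec:necessity}

Triangulate each $2$-face of a $4$-polytope $P$ by non-crossing diagonals, and let $\Gamma$ be the
graph formed by these diagonals and the edges of $P$. It has no multiple edges, because two
$2$-faces share at most an edge of $P$. The following inequality is a consequence of Whiteley's
rigidity theorem~\cite{Whiteley}.

\begin{lemma}[Kalai {\cite[Thm.~1.4]{Kalai}}]\label{lem:kalai}
Every $4$-polytope satisfies $f_1+f_{02}-3f_2\ge 4f_0-10$. In other words, $\Gamma$ has at least
$4f_0-10$ edges.
\end{lemma}

A pair of vertices is \emph{missing} if it is not an edge of $\Gamma$.

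\begin{lemma}\label{lem:count}
Let $P$ have type $(n,m,I)$, let $D$ be the number of missing pairs, and let $E=I-4m$. Then
\begin{gather}
2n(n-3)-I=4D+3E,\qquad 0\le E\le 2D,\label{eq:deficit}\\
D\le\tbinom{n-4}{2},\qquad I\ge 3(n+m)-10.\label{eq:lower}
\end{gather}
If $E=2D$, then every facet of $P$ is a tetrahedron or a square pyramid.
\end{lemma}

\begin{proof}
The boundary of a facet $F$ with $v_F$ vertices is divided into $2v_F-4$ triangles and has
$3v_F-6$ edges of $\Gamma$. Every triangle lies in two facets, so there are
$\sum_F(v_F-2)=I-2m$ triangles in all. By Euler's relation, $\Gamma$ has $n+(I-2m)-m$ edges.
Hence
\[
  D=\tbinom n2-(n+I-3m),
\]
which rearranges to the equation in \eqref{eq:deficit}. Both inequalities in \eqref{eq:lower} restate
Lemma~\ref{lem:kalai}.

If an edge of $\Gamma$ has both ends in $F$, then the edge or $2$-face of $P$ that it comes from is
a face of $F$. So $F$ contains exactly $\binom{v_F}{2}-(3v_F-6)=\binom{v_F-3}{2}$ missing pairs.
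A missing pair lies in at most two facets, since three facets meet in at most an edge of $P$. Therefore
\[
  0\le E=\sum_F(v_F-4)\le\sum_F\binom{v_F-3}{2}\le 2D .
\]
If $E=2D$, then $v_F\le5$ for all $F$, and every missing pair lies in two facets, hence in a
non-triangular $2$-face. A facet with five vertices contains a missing pair. It then has a
non-triangular $2$-face, so it is a square pyramid.
\end{proof}

\begin{lemma}\label{lem:8840}
No $4$-polytope has type $(8,8,40)$.
\end{lemma}

\begin{proof}
For such a polytope $E=8$, and \eqref{eq:deficit} gives $D=4$. Since $E=2D$ and $I=5m$, all facets
are square pyramids. The dual has the same type, so all vertex figures are square pyramids too.
A facet gives the quadrilateral in the vertex figure at $a$ precisely if $a$ is its apex.
Thus each vertex is the apex of exactly one facet.

Take a facet with apex $a$ and base $q_1q_2q_3q_4$, and let $b$ be the fifth neighbor of $a$.
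The vertex figure at $a$ shows that for each $i$ (mod $4$) there is another facet $F_i$ that has the
triangle $aq_iq_{i+1}$ as a face, and in which the neighbors of $a$ are $q_i$, $q_{i+1}$ and $b$.
Every triangle of a square pyramid contains the apex, so one of $q_i,q_{i+1}$ is the apex of $F_i$.
That vertex is adjacent to $b$. The other one is not, as it is opposite to $b$ in the base of $F_i$.
We may assume that $q_2$ is the apex of $F_1$. Then $q_2$ is adjacent to $b$, so it is also the apex
of $F_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
Let $P$ have type $(n,m,I)$. It has at least five vertices, and each lies in at least four facets.
By \eqref{eq:deficit}, the deficit belongs to
\[
  \{0\},\quad\{4,7,10\},\quad\{8,11,\dots,20\},\quad\{12,15,\dots,30\}
  \qquad\text{for } D=0,1,2,3,
\]
respectively, and it is at least $16$ for $D\ge4$. This proves (i) and (ii).

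For $n=5,6,7$ we have $D\le0,1,3$ by \eqref{eq:lower}. So for $n\le 7$ only the following values
of $I$ can occur:
\[
\begin{array}{c|c|c|c|c}
   & D=0 & D=1 & D=2 & D=3\\ \hline
n=5 & 20 & & & \\
n=6 & 36 & 32,29,26 & & \\
n=7 & 56 & 52,49,46 & 48,45,42,39,36 & 44,41,38,35,32,29,26
\end{array}
\]
Suppose that $(n,I)$ is exceptional. Then $I\in\{24,25,28,30,31,33,34,37,40,43\}$, and none of these
values is in the table. Hence $n\ge8$, and $m\ge8$ by duality. Now \eqref{eq:lower} gives
$I\ge 3n+14$. Among the exceptional pairs with $n\ge8$ this leaves only $(8,40)$, for which
\eqref{eq:lower} forces $m=8$. This contradicts Lemma~\ref{lem:8840}.
\end{proof}

\subsection{Cutting off simple vertices}\label{sec:cut}

A vertex is \emph{simple} if it lies in exactly four facets. Its vertex figure is then a
tetrahedron, so it lies on four edges, and each of these lies in three facets. We call a $2$-face
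\emph{simple} if all its vertices are simple.

\begin{lemma}\label{lem:cut}
Let $P$ have type $(n,m,I)$, and let $v_1,\dots,v_r$, $r\ge1$, be simple vertices that are consecutive on an
$\ell$-gonal $2$-face $G$. Suppose that $r\le\ell-2$ and $j\in\{0,1,2\}$, or that $r=\ell-1$ and $j=0$.
Then there is a $4$-polytope of type
\[
  (\,n+r+2-j,\ \ m+1,\ \ I+4r+8-3j\,)
\]
with a simple vertex. For $j=0$ it has a simple $(r+2)$-gon.
\end{lemma}

We call this polytope an \emph{$(r,j)$-cut} of $P$.

\begin{proof}
Let $v_0$ precede $v_1$, and let $v_{r+1}$ follow $v_r$, on $G$. Choose a point on each of the edges
$v_0v_1$ and $v_rv_{r+1}$: the outer endpoint on $j$ of them, and the midpoint otherwise.
The line through these two points contains exactly $j$ vertices of $G$, and the vertices strictly on
one side of it are $v_1,\dots,v_r$. Let $\alpha$ be an affine function on $\R^4$ that vanishes on this
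line and is positive at $v_1,\dots,v_r$. Let $\beta$ be an affine function that vanishes on $G$ and is
positive at all other vertices of $P$. For large $\lambda$, the function $h=\alpha-\lambda\beta$ is
negative at all vertices outside $G$. Put $P'=P\cap\{h\le0\}$.

Every facet of $P$ has a vertex outside $G$, so it gives a facet of $P'$. There is one new facet,
$P\cap\{h=0\}$. The vertices $v_1,\dots,v_r$ are lost, and $j$ old vertices lie on the new facet.
A new vertex appears on each edge along which $h$ takes both signs. These are the $2r$ edges that leave
$G$ at $v_1,\dots,v_r$, and $2-j$ edges of $G$. Each of them has a simple endpoint and thus lies in three
facets of $P$, so the new vertices are simple. Hence $n$ changes by $-r+(2r+2-j)$, and $I$ changes by
$-4r+4(2r+2-j)+j$, as claimed.

Finally let $j=0$, and let $F$ be a facet of $P$ that contains $G$. Exactly one edge of $F$ leaves $G$
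at each of $v_1,\dots,v_r$. So the $2$-face $F\cap\{h=0\}$ of $P'$ has $r+2$ vertices, all of them new.
\end{proof}

Our first examples are the two-fold pyramids $Y_\ell$ over an $\ell$-gon, for $\ell=3,4,5$. The facets
of $Y_\ell$ are two pyramids over the $\ell$-gon and $\ell$ tetrahedra. So $Y_\ell$ has type
$(\ell+2,\ell+2,6\ell+2)$, and the $\ell$-gon is simple. Let $Z$ be a $(2,0)$-cut of the simplex $Y_3$.
It has type $(9,6,36)$ and a simple quadrilateral.

\subsection{Polytopal pairs near the upper bound}

Since we cut, it is convenient to construct the duals of the polytopes that we want.

\begin{lemma}\label{lem:upper}
Let $n\ge6$ and $12n-43\le I\le 2n(n-3)$, and suppose that $(n,I)$ satisfies \textup{(ii)}.
Then some $4$-polytope with a simple vertex has $n$ facets and $f_{03}=I$.
\end{lemma}

\begin{proof}
For each $n\ge6$ and $c\in\{0,10\}$ there is a polytope $R_c(n)$ with $n$ facets, with
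$f_{03}=2n(n-3)-c$, and with a simple $(n-2)$-gon. Indeed, take $R_0(6)=Z$ and $R_{10}(6)=Y_4$, and let
$R_c(n+1)$ be an $(n-3,0)$-cut of $R_c(n)$. This cut adds $4n-4=2(n+1)(n-2)-2n(n-3)$ incidences.

We now use induction on $n$. For $n=6$ we have $I\in\{29,32,36\}$, and we take a $(1,1)$-, $(1,0)$- or
$(2,0)$-cut of the simplex. Let $n\ge7$. Condition (ii) says that the deficit $k$ is obtained from
$0$, $7$, $10$ or $17$ by adding a non-negative multiple of $4$. Equivalently,
\[
  k=c+3j+4d\qquad\text{with}\quad c\in\{0,10\},\quad j\in\{0,1\},\quad d\ge j .
\]
If $d\le n-5$, take an $(n-4-d,j)$-cut of $R_c(n-1)$ along its simple $(n-3)$-gon. This is allowed, since
$d=0$ implies $j=0$. The result has $n$ facets and
\[
  f_{03}=2(n-1)(n-4)-c+4(n-4-d)+8-3j=2n(n-3)-k=I .
\]
If $d>n-5$, then $(n-1,I-12)$ has deficit $c+3j+4d'$ with $d'=d-(n-5)\ge1\ge j$. So this pair satisfies
the hypotheses of the lemma, and we take a $(1,0)$-cut of the polytope given by induction.
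\end{proof}

\subsection{Small polytopal pairs}

Call a $4$-polytope \emph{cuttable} if it or its dual has a simple vertex, that is, if it has a simple
vertex or a tetrahedral facet. A pair $(n,I)$ is \emph{good} if it is the pair $(f_0,f_{03})$ of a cuttable
polytope. A cuttable polytope of type $(n,m,I)$ shows that both $(n,I)$ and $(m,I)$ are good.

\begin{lemma}\label{lem:small}
The pairs in Table~\ref{tab:small} are good, and so are $(8,39)$, $(8,43)$, $(9,43)$ and $(9,46)$.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|l}
polytope and type & cut $(r,j)$ & type of the result & good pairs\\ \hline\hline
$Y_3$, \ $(5,5,20)$ & $(1,1)$ & $(7,6,29)$  & $(7,29)$\\
                    & $(2,0)$ & $(9,6,36)$  & $(9,36)$\\ \hline
$Y_4$, \ $(6,6,26)$ & $(2,2)$ & $(8,7,36)$  & $(8,36)$, $(7,36)$\\
                    & $(2,1)$ & $(9,7,39)$  & $(9,39)$, $(7,39)$\\ \hline
$Y_5$, \ $(7,7,32)$ & $(3,2)$ & $(10,8,46)$ & $(10,46)$, $(8,46)$\\
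                    & $(3,1)$ & $(11,8,49)$ & $(11,49)$, $(8,49)$\\ \hline
$Z$, \ $(9,6,36)$   & $(1,1)$ & $(11,7,45)$ & $(11,45)$\\
                    & $(2,2)$ & $(11,7,46)$ & $(11,46)$\\
                    & $(2,1)$ & $(12,7,49)$ & $(12,49)$\\
                    & $(2,0)$ & $(13,7,52)$ & $(13,52)$
\end{tabular}
\medskip
\caption{Pairs obtained by one cut}\label{tab:small}
\end{table}

\begin{proof}
Each row of the table is an instance of Lemma~\ref{lem:cut}.

For the other pairs we use degenerate bipyramids, a special case of McMullen's subdirect
sums~\cite{McMullen}. Let $\Pi\subset\R^3\times\{0\}$ be a triangular prism that contains the origin, but
not as a vertex. Then $B=\conv(\Pi\cup\{e_4,-e_4\})$ has eight vertices, and its section at height
$t\in[-1,1]$ is $(1-|t|)\Pi+te_4$. So a facet $G$ of $\Pi$ with $0\notin G$ gives two facets of $B$, the
pyramids over $G$ with apex $\pm e_4$. A facet with $0\in G$ gives the single facet
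$\conv(G\cup\{e_4,-e_4\})$. There are no other facets.
\begin{itemize}
\item If the origin is in the relative interior of an edge of a triangle of $\Pi$, then $B$ has $8$ facets
and $f_{03}=5+6+2(4+5+5)=39$.
\item If the origin is in the relative interior of a triangle of $\Pi$, then $B$ has $9$ facets and
$f_{03}=5+2(4+5+5+5)=43$.
\end{itemize}
In both cases the pyramids over the other triangle are tetrahedra. Thus $(8,39)$, $(8,43)$ and $(9,43)$
are good.

For $(9,46)$ we argue as in the splitting of bipyramidal facets in \cite{SZ}. In the second case above,
$e_4$ lies in five facets, one of which is a tetrahedron. So the dual $B^*$, of type $(9,8,43)$, has a simple
vertex $v$ in a facet $F$ with five vertices. Let $u_1,u_2,u_3$ be the neighbors of $v$ in $F$, and let $w$
be the midpoint of the fourth edge at $v$. Since $v$ is simple, the hyperplane through $u_1,u_2,u_3,w$ cuts
off just the simplex $\conv\{v,u_1,u_2,u_3,w\}$ from $B^*$. No facet is lost, because $v,u_1,u_2,u_3$ all lie in $F$ and $F$
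has a fifth vertex. The vertex $v$ is replaced by the simple vertex $w$, and $u_1,u_2,u_3$ each gain the new
facet. The result has type $(9,9,46)$.
\end{proof}

\subsection{Construction of all polytopal pairs}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
We show by induction on $n$ that every admissible pair $(n,I)$ is good. For $n=5$ take the simplex.
For $n\ge6$ and $I\ge12n-43$, take the dual of the polytope from Lemma~\ref{lem:upper}.
So let $n\ge6$ and $I\le12n-44$, and define the \emph{predecessor} of $(n,I)$ as
\[
  (n',I')=\begin{cases}(n-1,\,I-6) & \text{if } I\ge4n+2,\\
                       (n-3,\,I-12)& \text{if } I\in\{4n,4n+1\}.\end{cases}
\]
Suppose that the predecessor is admissible. By induction it belongs to a cuttable polytope $P$.
In the first case, apply a $(1,2)$-cut to $P$, or apply it to the dual of $P$ and dualize back. Either way this
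adds $(1,1,6)$ to the type and gives a cuttable polytope. In the second case $I'<5n'$, so $P$ has a simple vertex,
and a $(1,0)$-cut adds $(3,1,12)$ to the type. Hence $(n,I)$ is good.

It remains to list the admissible pairs with $I\le12n-44$ whose predecessor is not admissible.
For $n\le8$ the admissible values of $I$ begin as follows; bold type marks those with $I\le 12n-44$ and an
inadmissible predecessor.
\[
\begin{array}{l|l}
n=5 & 20\\
n=6 & 26,\ 29,\ 32,\ 36\\
n=7 & \mathbf{29},\ 32,\ 35,\ \mathbf{36},\ 38,\ \mathbf{39},\ 41,\ 42,\ 44,\ 45,\ 46,\ \dots\\
n=8 & 32,\ 35,\ \mathbf{36},\ 38,\ \mathbf{39},\ 41,\ 42,\ \mathbf{43},\ 44,\ 45,\ \mathbf{46},\ 47,\ 48,\
      \mathbf{49},\ 50,\ 51,\ 52,\ \dots
\end{array}
\]
For $n\ge9$ the predecessor satisfies (i) and (ii). Indeed, in the first case $n'\ge8$ and
$4n'\le I'\le12n'-38$, so its deficit is at least $22$. In the second case $n'\ge6$ and
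$I'\in\{4n',4n'+1\}$, so its deficit is $11$, $12$, or at least $27$. An inadmissible predecessor is
therefore an exceptional pair. Adding $(1,6)$ to the exceptional pairs with $n'\ge8$, and keeping the
admissible results, we get
\[
  (9,39),\ (9,43),\ (9,46),\ (10,46),\ (11,46),\ (11,49).
\]
Adding $(3,12)$ to the exceptional pairs with $I'\le4n'+1$, we get in the same way
\[
  (9,36),\ (11,45),\ (12,49),\ (13,52).
\]
These ten pairs and the eight bold ones are exactly the pairs of Lemma~\ref{lem:small}, so they are good too.
\end{proof}

\end{document}
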